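# Extremal types of random scale constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Products of independent random vectors, and random scale constructions $X=R(W_1,\dots,W_d)$ in particular, are standard models for multivariate and spatial extremes. Their joint tails have been calculated one tail class at a time. We solve the converse problem, assuming only continuity of the marginal distributions. Multiplication preserves the existence of the angular dependence function if and only if, in exponential margins, it acts asymptotically as a weighted power mean, possibly a degenerate one. The limits form a two-parameter family, and we find their exact domains of attraction. For a common scale there is one further case, in which the limit is trivial. The results hold in all dimensions and directions, and also yield limit sets. We further prove that diagonal information from a single model forces regular variation. If a one-factor model has a residual tail dependence coefficient in every dimension, then either these coefficients have a simple threshold form, or the two factors lie in one of the domains of attraction.

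## 1 Introduction

Many models for multivariate and spatial extremes are products
$$X=(R_1W_1,\dots,R_dW_d),\qquad R=(R_j)\ \text{independent of}\ W=(W_j),\tag{1}$$
of positive random vectors. If $R_1=\dots=R_d$ we speak of a *common scale*. This is the random scale construction analyzed by Engelke, Opitz and Wadsworth (2019), hereafter EOW. On taking logarithms it includes random location models. Throughout, each $R_j$ has distribution function $F_R$ and each $W_j$ has distribution function $F_W$. Both are continuous, and nothing else is assumed about them.

For a vector $Z$ with continuous margins, let $E^Z_j=-\log \bar F_{Z_j}(Z_j)$ be its standard exponential version, and consider
$$\lambda_Z(y)=\lim_{t\to\infty}-t^{-1}\log P(E^Z_1>ty_1,\dots,E^Z_d>ty_d),\qquad y\in[0,\infty)^d.\tag{2}$$
This is the angular dependence function of Wadsworth and Tawn (2013). It records the decay rate of the joint tail in every direction. On the diagonal it gives the residual tail dependence coefficient $\eta_Z=1/\lambda_Z(1,\dots,1)$ of Ledford and Tawn (1997). For $d=2$, asymptotic dependence forces $\eta_Z=1$, while $\eta_Z<1$ measures the strength of dependence under asymptotic independence.

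EOW asked how the two factors determine the extremal dependence of $X$. They answered on the diagonal for a list of tail classes, with a separate formula for each class, and left some combinations open. Later work describes all directions when the logarithms of the factors have exponential tails (Nolde and Wadsworth, 2022; Lee and Wadsworth, 2026). All these results start from assumed tails. They leave open the question that the Fisher–Tippett–Gnedenko theorem settles for maxima: which limits can occur at all, and for exactly which distributions?

We answer this question for the limit (2). Theorems 1 and 2 determine all pairs $(F_R,F_W)$ for which multiplication preserves the existence of (2), and all maps $(\lambda_R,\lambda_W)\mapsto\lambda_X$ that result. These maps are indexed by a shape and a weight. Theorem 3 shows that, outside a threshold regime, existence of the diagonal limits in one factor model or one Gaussian-copula random field already places $(F_R,F_W)$ in a domain of attraction.

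Section 2 presents the types and their domains, and Section 3 treats convergence along the diagonal. Section 4 relates the results to earlier work, Section 5 gives two new examples, and Section 6 discusses the scope. Proofs are in Section 7.

### 1.1 Terminology and notation

Limits are as $t\to\infty$ unless stated otherwise. Vector inequalities are componentwise, and homogeneous means homogeneous of order one. We write $h_\gamma(u)=(u^\gamma-1)/\gamma$, with $h_0=\log$.

Let $A(t)$ and $B(t)$, $t>0$, be the right-continuous quantiles of $\log R_1$ and $\log W_1$ at exceedance probability $e^{-t}$. Both functions are strictly increasing. When they are bounded above, put $A_*=A(\infty)-A$ and $B_*=B(\infty)-B$. With $H(x)=-\log P(\log X_1>x)$, define
$$\psi_t(u,v)=t^{-1}H\{A(tu)+B(tv)\},\qquad u,v>0.\tag{3}$$
Almost surely $E^X_j/t=\psi_t(E^R_j/t,E^W_j/t)$. Thus $\psi_t$ is multiplication, seen in exponential margins at level $t$.

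**Definition 1 (Tail regularity).** A vector $Z$ is *tail regular* if the limit (2) exists and is finite and continuous on $[0,\infty)^d$.

In that case $\lambda_Z$ is nondecreasing and homogeneous, and $\lambda_Z(y)\ge\max_j y_j$. Examples are independent components, identical components, inverted max-stable copulas, and nonsingular Gaussian copulas with nonnegative correlations.

## 2 Types and domains of attraction

**Definition 2 (Types).** A *type* is a function $\psi$ on $(0,\infty)^2$ with $\sup_{u+v=1}\psi(u,v)=1$ that is a constant multiple of one of the following functions. Here $\gamma\in\mathbb R$, $0<w<1$ and $\rho>0$.

- **I.** $\{(1-w)u^\gamma+wv^\gamma\}^{1/\gamma}$, read as $u^{1-w}v^w$ if $\gamma=0$.
- **II.** $\max(u,\rho v)$.
- **III.** $\min(u,\rho v)$.
- **IV.** $u$ or $v$.

Types II–IV are limits of type I. Every type extends continuously to $[0,\infty)^2$.

**Definition 3 (Domains).** We write $(F_R,F_W)\in D(\psi)$ if the condition matching $\psi$ holds.

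- **I.** For some function $k>0$ and all $u>0$,
$$\frac{A(tu)-A(t)}{k(t)}\to(1-w)h_\gamma(u),\qquad \frac{B(tu)-B(t)}{k(t)}\to w\,h_\gamma(u).$$
- **II.** $A(\infty)=B(\infty)=\infty$, and for every $r>1$, $A(t)=o\{B(rt/\rho)\}$ and $B(t/\rho)=o\{A(rt)\}$.
- **III.** $A(\infty),B(\infty)<\infty$, and for every $r>1$, $A_*(rt)=o\{B_*(t/\rho)\}$ and $B_*(rt/\rho)=o\{A_*(t)\}$.
- **IV.** For $\psi=u$: for all $r,K>1$, $B(Kt)-B(t/K)\le A(rt)-A(t)$ for large $t$. For $\psi=v$, exchange $A$ and $B$.

### 2.1 General scale

**Theorem 1 (Extremal types).** For continuous $F_R$ and $F_W$ the following are equivalent.

1. In every dimension, $X$ is tail regular whenever $R$ and $W$ are.
2. For $d=2$, the limit $\lambda_X(y)$ exists for all $y\in(0,\infty)^2$ whenever $R$ and $W$ are tail regular.
3. $\psi_t$ converges pointwise.
4. $(F_R,F_W)\in D(\psi)$ for some type $\psi$.

In this case $\psi_t\to\psi$, and for tail regular $R$ and $W$,
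$$\lambda_X(y)=\inf\{\lambda_R(u)+\lambda_W(v):\ u,v\in(0,\infty)^d,\ \psi(u_j,v_j)\ge y_j\text{ for all }j\}.\tag{4}$$

The main content is that statement 2 implies statement 4. Mere existence of the limits forces both the form of $\psi$ and the conditions on the margins.

**Corollary 1 (Dependence classes).** Let $(F_R,F_W)\in D(\psi)$, and let $R$ and $W$ be tail regular. For type III, and for type I with $\gamma<1$, we have $\eta_X=1$ if and only if $\eta_R=\eta_W=1$. For all other types, $\eta_X=1$ if and only if $\psi(1,0)=\eta_R=1$ or $\psi(0,1)=\eta_W=1$.

In geometric extremes one assumes that $E^Z/t$ satisfies a large deviation principle with speed $t$ and a good rate function $g_Z$, called the gauge. The set $\{g_Z\le1\}$ is the limit set (de Valk, 2016b; Nolde and Wadsworth, 2022).

**Corollary 2 (Limit sets).** Let $(F_R,F_W)\in D(\psi)$. Suppose that $\psi$ is of type III or of type I with $\gamma\le0$, or that $\psi$ is of type I or II and both factors are bounded away from zero. If $R$ and $W$ have gauges, then so does $X$, and
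$$g_X(y)=\inf\{g_R(u)+g_W(v):\ u,v\in[0,\infty)^d,\ \psi(u_j,v_j)=y_j\text{ for all }j\}.$$

### 2.2 Common scale

With a common scale fewer copulas are available, so more pairs $(F_R,F_W)$ might be expected to give limits. Only one further case arises. Call $R$ *dominant* if for every $\varepsilon>0$ and all large $t$,
$$\sup_{u+v\le t}\{A(u)+B(v)\}\le A\{(1+\varepsilon)t\}+B(\varepsilon t).\tag{5}$$

**Theorem 2 (Extremal types for a common scale).** For a common scale the following are equivalent.

1. In every dimension, $X$ is tail regular whenever $W$ is.
2. For $d=2$, the limit $\lambda_X(y)$ exists for all $y\in(0,\infty)^2$ whenever $W$ is tail regular.
3. $R$ is dominant, or $(F_R,F_W)\in D(\psi)$ for some type $\psi$.

Let $W$ be tail regular. If $R$ is dominant, then $\lambda_X(y)=\max_jy_j$. If $(F_R,F_W)\in D(\psi)$, then
$$\lambda_X(y)=\inf\{u+\lambda_W(v):\ u>0,\ v\in(0,\infty)^d,\ \psi(u,v_j)\ge y_j\text{ for all }j\}.\tag{6}$$

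The dominant case agrees with (6) for $\psi=u$, so it produces no new limit.

**Example 1.** For type I with $\gamma=0$, formula (6) gives $\lambda_X(y)=\lambda_W(y_1^{1/w},\dots,y_d^{1/w})^w$. For $\psi=\min\{u/(1-p),v/p\}$ it gives $\lambda_X(y)=(1-p)\max_jy_j+p\lambda_W(y)$.

## 3 Convergence along the diagonal

Theorem 2 lets the copula of $W$ vary freely. We now assume much less. In this section the scale is common, $W$ need not be tail regular, and $\eta$ is defined by the single limit (2) at $y=(1,\dots,1)$.

**Theorem 3 (Rigidity of the diagonal).** Let $F_R$ and $F_W$ be continuous.

1. There is a function $\mathcal M$, depending only on $(F_R,F_W)$, such that $\eta_X=\mathcal M(\eta_W)$ whenever both coefficients exist and $\eta_W>0$. It has one of the forms
$$\mathcal M(\eta)=(1-p+p\eta^z)^{1/z},\qquad z\ge-1,\ 0<p<1,\tag{7}$$
$$\mathcal M(\eta)=\max(\theta,\eta),\qquad 0\le\theta\le1,\tag{8}$$
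where (7) means $\eta^p$ if $z=0$.

2. Suppose that $\eta_X$ exists for a collection of vectors $W$ whose coefficients $\eta_W$ cover a nondegenerate interval, or include $1/d$ for all large integers $d$. Suppose also that these values of $\eta_X$ are not given by (8) for any $\theta$. Then $(F_R,F_W)\in D(\psi)$. If $z>-1$, then $\psi$ is of type I with
$$\gamma=\frac z{1+z}<1,\qquad \frac w{1-w}=\Big(\frac p{1-p}\Big)^{1-\gamma}.\tag{9}$$
If $z=-1$, then $\psi=\min\{u/(1-p),v/p\}$.

**Remark 1.** The proof shows that two values $\mathcal M(\eta)$, at distinct points $\eta<1$, determine $(z,p)$ in (7). In part 2, two numbers therefore determine $\lambda_X$ in every dimension and direction, for every tail regular $W$.

**Example 2 (Independence model).** Let $R,W_1,W_2,\dots$ be independent, and suppose that $(RW_1,\dots,RW_d)$ has a coefficient $\eta_d$ for every $d$. Since $\eta_W=1/d$, there are two possibilities. Either $\eta_d=\max(\theta,1/d)$, or $\eta_d=(1-p+pd^{-z})^{1/z}$ and the factors satisfy condition I or III.

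**Example 3 (Gaussian copula fields).** Let $W(s)$ have a Gaussian copula with continuous correlation function $\varrho(h)\in(-1,1]$. Suppose that the field $RW(s)$ has a coefficient $\eta_X(h)$ at all distances $h$ in an interval on which $\varrho$ is not constant. Then $\eta_X(h)=\mathcal M[\{1+\varrho(h)\}/2]$, and the same alternative holds. However the two marginal distributions are chosen, only a two-parameter family of curves can result.

## 4 Literature review and examples

**The tail classes of EOW.** Table 1 identifies the types behind the formulas for $\eta_X$ in Propositions 5 and 7–9 of EOW. Only logarithmic tail conditions are needed, and (6) extends each row to all directions.

| Tails of $R$ and $W$ | Type | $\eta_X$ |
|---|---|---|
| $\bar F(x)=(\log x)^{-\alpha+o(1)}$ | II | (8) |
| $-\log\bar F(x)\sim\alpha(\log x)^\beta$, $\beta\le1$ | I, $\gamma=1/\beta$ | (8) |
| $-\log\bar F(x)\sim\alpha(\log x)^\beta$, $\beta>1$ | I, $\gamma=1/\beta$ | (7), $z=1/(\beta-1)$ |
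| $-\log\bar F(x)\sim\alpha x^\beta$ | I, $\gamma=0$ | (7), $z=0$ |
| $-\log\bar F(1-s)\sim\alpha s^{-\beta}$, $s\downarrow0$ | I, $\gamma=-1/\beta$ | (7), $z=-1/(\beta+1)$ |
| $\bar F(1-s)=s^{\alpha+o(1)}$, $s\downarrow0$ | III | (7), $z=-1$ |

*Table 1. Types for a common scale. The factors have parameters $\alpha_R,\alpha_W$ and share $\beta$, except in the fourth row, where they may have different $\beta_R,\beta_W$ and $p=\beta_R/(\beta_R+\beta_W)$. In the other rows $\theta=\min(1,\alpha_W/\alpha_R)$ and $p=\alpha_R^z/(\alpha_R^z+\alpha_W^z)$.*

If the increments of $A$ and $B$ vary regularly with different indices, condition IV holds in favor of the larger index. This gives $\eta_X$ in the two cells marked as unknown in Table 3 of EOW. Log-Weibull $R$ with Weibull $W$ has $\eta_X=1$, and the reverse combination has $\eta_X=\eta_W$.

**Spatial models.** The Weibull-type scale mixtures of Huser, Opitz and Thibaud (2017) correspond to $\gamma=0$. The location mixtures of Krupskii, Huser and Genton (2018) with Gaussian location correspond to $\gamma=1/2$, and the model of Huser and Wadsworth (2019) to $\gamma=1$. For the last model, Nolde and Wadsworth (2022) and Lee and Wadsworth (2026) derive the gauge, which is a case of Corollary 2. Sums of exponential-tailed terms with non-common factors are studied by Zhang et al. (2023) and Li et al. (2026).

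**Logarithmic tail asymptotics.** For a single distribution, the limit in condition I is the log-generalized Weibull tail limit of de Valk (2016a), proposed as a model for very high quantiles. Theorem 3 shows that dependence considerations can force it. Passing from marginal and copula decay rates to a formula such as (4) is an application of the Laplace principle; compare de Valk (2016b) and Tankov (2016). We claim no novelty for that step.

**Characterization and converse theorems.** Homogeneous quasi-arithmetic means are power means (Hardy, Littlewood and Pólya, 1952, Theorem 84), and there is a related result on additive homothetic preferences (Burk, 1936). Lemma 3 below is an asymptotic version of this idea. Theorem 3 is a Mercerian theorem in the spirit of Drasin and Shea (1976); see also Bingham, Goldie and Teugels (1987, Chapter 5). Conditions on zeros of a transform play a similar role in the inverse problems of Jacobsen et al. (2009). Those results concern ordinary convolutions. Here the operation is an infimal convolution, and both factors are unknown.

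## 5 New examples

### 5.1 Model 1: a canonical family

For $\gamma\in\mathbb R$ and $0<w<1$, let
$$\log X_j=(1-w)h_\gamma(E^R_j)+w\,h_\gamma(E^W_j).$$
Condition I holds with $k(t)=t^\gamma$, so this family represents every type I limit. It plays the role for products that the generalized extreme value family plays for maxima. With a common scale and $0<\eta_W<1$, Corollary 1 gives $\eta_X=1$ exactly when $\gamma\ge1$ and $w\le1/2$. The line $\gamma=1$ is the model of Huser and Wadsworth (2019).

### 5.2 Model 2: pairs and triples do not force regularity

Let $q=(3/2)^{1/2}$ and $0<2\pi\varepsilon<\log q$, and put
$$A(t)=\log t+\varepsilon\sin(2\pi\log t/\log q),\qquad B(t)=A(\sqrt2\,t).$$
Then $A(qt)=A(t)+\log q$. For $c=2$ and $c=3$, the substitution $(u,v)=(\sqrt c\,v',u'/\sqrt c)$ leaves $A(u)+B(v)$ unchanged and gives $u+cv=\sqrt c\,(u'+v')$. By (11) below, the independence model has $\eta_2=2^{-1/2}$ and $\eta_3=3^{-1/2}$.

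These values correspond to $z=0$, but condition I fails. By Theorem 3, $\eta_d$ does not exist for infinitely many $d$.

## 6 Discussion

On the logarithmic scale, the separate formulas in the literature are members of one family, and no other limit map is possible. Maps outside this family require a construction other than (1). Replacing the product by a sum, or by any operation $\varphi^{-1}\{\varphi(R_j)+\varphi(W_j)\}$ with $\varphi$ continuous and strictly increasing, does not help, since it only changes the margins.

The classification concerns decay rates. It does not decide whether the tail dependence coefficient $\chi_X$ is positive when $\eta_X=1$; for that, finer conditions such as those in EOW are needed. It also excludes vectors $W$ with atoms or with $\lambda_W=\infty$, as occur among the constrained angular variables of EOW. We do not know whether some finite set of dimensions suffices in Theorem 3(2).

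## 7 Proofs

### 7.1 Preliminary lemmas

The function $\psi_t$ is nondecreasing in both arguments, and
$$\psi_t(u,v)\le u+v,\qquad \psi_t(su,sv)=s\,\psi_{st}(u,v).\tag{10}$$
The inequality holds because $E_1^R>tu$ and $E_1^W>tv$ together imply $\log X_1>A(tu)+B(tv)$. By (10), $\liminf\psi_t$ and $\limsup\psi_t$ are homogeneous. For an infimum that depends on $t$, a *near-minimizer* is an admissible point whose cost exceeds the infimum by $o(1)$.

**Lemma 1 (Laplace principle).** Let $\xi,\xi'$ be independent random vectors in $(0,\infty)^d$. Suppose that $-t^{-1}\log P(\xi>tu)\to\lambda(u)$ and $-t^{-1}\log P(\xi'>tu)\to\lambda'(u)$ on $[0,\infty)^d$, where both limits are finite, continuous and at least $\max_ju_j$. For $y\in[0,\infty)^d$ let
$$J_t(y)=\inf\{\lambda(u)+\lambda'(v):\ u,v\in(0,\infty)^d,\ \psi_t(u_j,v_j)>y_j\text{ whenever }y_j>0\}.$$
Then $J_t(y)=O(1)$ and
$$-t^{-1}\log P\{\psi_t(\xi_j/t,\xi'_j/t)>y_j\text{ whenever }y_j>0\}=J_t(y)+o(1).$$

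*Proof.* For $t>\log2$ we have $\psi_t(y_j+1,y_j+1)>y_j$. Otherwise $E_1^X>ty_j$ would force $\max(E_1^R,E_1^W)>t(y_j+1)$, which has smaller probability. Hence $J_t(y)$ is bounded, and so are its near-minimizers. By monotonicity, the convergence to $\lambda$ and $\lambda'$ is locally uniform.

For a near-minimizer $(u,v)$, the event contains $\{\xi>tu,\xi'>tv\}$. This gives the lower bound on its probability.

For the upper bound, fix $K>\limsup J_t(y)$. The probability that $(\xi,\xi')/t$ leaves $(0,K]^{2d}$ is at most $e^{-Kt+o(t)}$. Partition this cube into half-open cubes of side $\delta$. If a small cube meets the event, its upper corner is admissible. Its probability is then at most $\exp[-t\{J_t(y)-\omega(\delta)-o(1)\}]$, where $\omega$ is a modulus of continuity of $\lambda+\lambda'$ on the large cube. Sum over the finitely many small cubes and let $\delta\to0$. ∎

For $c\ge1$ define
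$$\phi_t(c)=\inf\{u+cv:\ \psi_t(u,v)>1\}.$$
This is concave and nondecreasing in $c$, and $\phi_t(c)\le c\phi_t(1)$. Apply Lemma 1 with $d=1$ and $\xi=E_1^R$, first with $\xi'=E_1^W$ and then with $\xi'=\min_jE^W_j$. We obtain $\phi_t(1)\to1$ and, for a common scale with $\eta_W=1/c$,
$$1/\eta_X=\lim\phi_t(c),\tag{11}$$
where either side exists if and only if the other does.

**Lemma 2.** We have $\psi_t\to\psi$ pointwise if and only if $\psi$ is nondecreasing and homogeneous, $\sup_{u+v=1}\psi=1$, and
$$\psi(u,v)<\psi(u',v')\ \Longrightarrow\ A(tu)+B(tv)\le A(tu')+B(tv')\quad\text{for large }t.\tag{12}$$

*Proof.* For $\varepsilon>0$ choose a finite set $\mathcal F_\varepsilon\subset\{u+v\le1+2\varepsilon\}$ in the open quadrant such that every point of $\{u+v\le1+\varepsilon\}$ lies below one of its points. Since $\phi_t(1)\to1$, we have $\max_{\mathcal F_\varepsilon}\psi_t>1$ for large $t$. Necessity follows from this, (10) and the monotonicity of $H$.

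Conversely, if $\psi(u,v)<1$, choose $(u',v')$ with $u'+v'<1$ and $\psi(u',v')>\psi(u,v)$. Then $\psi_t(u,v)\le\psi_t(u',v')<1$ for large $t$. If $\psi(u,v)>1+2\varepsilon$, then $\psi_t(u,v)\ge\max_{\mathcal F_\varepsilon}\psi_t>1$ for large $t$. Homogeneity now gives convergence. ∎

**Lemma 3.** The functions $\psi_t$ converge pointwise if and only if $(F_R,F_W)\in D(\psi)$ for some type $\psi$. The limit is then $\psi$.

*Proof.* Each condition of Definition 3 implies (12) for its type. Under I,
$$\{A(tu)+B(tv)-A(t)-B(t)\}/k(t)\to(1-w)h_\gamma(u)+wh_\gamma(v),$$
and this limit is a strictly increasing function of $\psi(u,v)$. Under II, the left side in (12) is negligible relative to the right side. Under III, the same holds for their distances to $A(\infty)+B(\infty)$, with the sides exchanged. Condition IV is a restatement of (12). Lemma 2 then gives sufficiency.

Now suppose that $\psi_t\to\psi$. By Lemma 2, $\psi(u,v)\ge\min(u,v)>0$. The function $\Gamma(x)=\log\psi(e^x,1)$ is nondecreasing and 1-Lipschitz, and $\log\psi(e^x,e^y)=y+\Gamma(x-y)$. Let $\mu$ and $\nu$ be the Stieltjes measures of $A(e^s)$ and $B(e^s)$. Both charge every open interval. For compact intervals, write $I\Subset J$ if $I$ lies in the interior of $J$.

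Suppose that $\Gamma'(x)=q$ exists, and let $\ell>0$ satisfy $q<\ell(1-q)$. For small $\delta>0$ we have $\psi(e^{x+\delta},1)<\psi(e^x,e^{\ell\delta})$, so (12) gives
$$\mu(s+x,s+x+\delta]\le\nu(s,s+\ell\delta]\quad\text{for large }s.$$
Given $I\Subset J$, take $\delta$ small and integrate this inequality over the translates $s+y$, $y\in[\inf I-\delta,\sup I]$. Fubini's theorem yields $\mu(I+s+x)\le\ell\,\nu(J+s)$. The case $q>\ell(1-q)$ is symmetric. Thus, for all $I\Subset J$,
$$\limsup_{s\to\infty}\frac{\mu(I+s+x)}{\nu(J+s)}\le\frac q{1-q},\qquad \limsup_{s\to\infty}\frac{\nu(I+s)}{\mu(J+s+x)}\le\frac{1-q}q.\tag{13}$$

*Case 1: the set $\Omega=\{0<\Gamma'<1\}$ has positive measure.* Call $h\in\mathbb R$ good if there is $\chi(h)\in(0,\infty)$ such that, for all $I\Subset J$,
$$\limsup_{s\to\infty}\frac{\mu(I+s+h)}{\mu(J+s)}\le\chi(h),\qquad\limsup_{s\to\infty}\frac{\mu(I+s)}{\mu(J+s+h)}\le\frac1{\chi(h)}.$$
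The good numbers form a group, which contains $\Omega-\Omega$ by (13). By Steinhaus' theorem it contains an interval, so every $h$ is good. Fix one value $\chi(h)$ for each $h$.

The measures $\mu(\cdot+s)/\mu[s,s+1]$ are therefore locally bounded as $s\to\infty$. Any vague limit $\bar\mu$ is nonzero and satisfies $\bar\mu(\cdot+h)=\chi(h)\bar\mu$. It follows that $\chi$ is continuous and multiplicative, say $\chi(h)=e^{\gamma h}$. Then $\bar\mu(dy)=Ce^{\gamma y}dy$, where $C$ is fixed by $\bar\mu[0,1]=1$. The limit is thus unique. By (13) at one point of $\Omega$, $\nu(\cdot+s)/\mu[s,s+1]$ converges to a positive multiple of $\bar\mu$. This is condition I.

*Case 2: $\Gamma'\in\{0,1\}$ almost everywhere.* If $\Gamma'$ is almost everywhere constant, then $\psi=u$ or $\psi=v$, and (12) is condition IV. Otherwise take any $x_0,x_1$ with $\Gamma'(x_0)=0$ and $\Gamma'(x_1)=1$. By (13),
$$\mu(I+s+x_0)=o\{\nu(J+s)\},\qquad\nu(I+s)=o\{\mu(J+s+x_1)\}.\tag{14}$$
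We use these with $I=[0,\delta]$ and $J=[-\delta,2\delta]$ for small $\delta$.

Suppose that $A(\infty)=\infty$. Integrating (14) over $s\in[s_0,\log t]$ shows that $B(\infty)=\infty$ and that, for all $r>1$,
$$A(te^{x_0})=o\{B(rt)\},\qquad B(t)=o\{A(rte^{x_1})\}.$$
Hence $A(te^{x_0})=o\{A(r^2te^{x_1})\}$, which forces $x_0\le x_1$. So $\Gamma'$ equals $0$ to the left of some point $\log\rho$ and $1$ to its right, almost everywhere. Letting $x_0,x_1\to\log\rho$ gives condition II.

Suppose that $A(\infty)<\infty$. Integrating (14) over $[\log t,\infty)$ shows that $B(\infty)<\infty$ and that, for all $r>1$,
$$A_*(rte^{x_0})=o\{B_*(t)\},\qquad B_*(rt)=o\{A_*(te^{x_1})\}.$$
This forces $x_1\le x_0$, and condition III follows in the same way. ∎

### 7.2 Proofs for Section 2

This subsection uses Theorem 3, which is proved independently in Section 7.3.

For $c\ge1$ put
$$\lambda^c(y)=\max\{y_1,y_2,c\min(y_1,y_2)\}=\min\{\max(y_1,cy_2),\max(cy_1,y_2)\}.$$
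This is the angular dependence function of a tail regular vector. Indeed, let $Z$ equal $(E,E/c)$ or $(E/c,E)$ with probability $1/2$ each, where $E$ is standard exponential. Then $Z_j\le E^Z_j\le Z_j+\log2$, so $\lambda_Z=\lambda^c$.

By homogeneity of $\liminf\psi_t$ and $\limsup\psi_t$, the functions $\psi_t$ converge if, for all $u_0,v_0,\delta>0$,
$$\limsup\psi_t(u_0,v_0)>1\ \Longrightarrow\ \psi_t\{(1+\delta)u_0,(1+\delta)v_0\}>1\quad\text{for all large }t.\tag{15}$$

We also need two lower bounds.

**(a)** If $\phi_t(c)\to\kappa<\infty$ for all large $c$, then $\liminf\psi_t(u,v)\ge u/\kappa$. Indeed, $\psi_t\{\kappa+\varepsilon,(\kappa+\varepsilon)/c\}>1$ for large $t$, and $c$ may be arbitrarily large.

**(b)** If $\phi_t(c)\to c$ and $\phi_t(c')\to c'$ for some $c<c'$, then $\liminf\psi_t(u,v)\ge v$. Indeed, near-minimizers of $\phi_t(c)$ satisfy $u+cv=c+o(1)$ and $u+c'v\ge c'-o(1)$, so they converge to $(0,1)$.

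**Lemma 4.** Under statement 2 of Theorem 2, either $\psi_t$ converges, or $\phi_t(c)\to1$ for all $c\ge1$.

*Proof.* Taking $\lambda_W=\lambda^c$ in (11) shows that $\phi_t(c)$ converges for all $c\ge1$. By Theorem 3 and Lemma 3, either $\psi_t$ converges, or the limit of $\phi_t(c)$ is $\min(c,\kappa)$ with $1\le\kappa\le\infty$. The case $\kappa=1$ is the second alternative. If $\kappa=\infty$, then $\limsup\psi_t(u,v)\le u/c+v$ for all $c$, so $\psi_t\to v$ by (b).

Let $1<\kappa<\infty$ and $\theta=1/\kappa$. By (a), (b), (10) and $\phi_t(\kappa)\to\kappa$,
$$\liminf\psi_t(u,v)\ge\max(\theta u,v),\qquad\inf\{\theta u+v:\ \psi_t(u,v)>y\}\to y\quad(y>0).\tag{16}$$
For $\lambda_W=\lambda^c$ and $y_1\ge y_2>0$, Lemma 1 and the hypothesis show that
$$J_t=\inf\{u+\max(v_1,cv_2):\ \psi_t(u,v_1)>y_1,\ \psi_t(u,v_2)>y_2\}$$
converges to some $L$. Here we used that $v_2$ may be replaced by $\min(v_1,v_2)$.

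*Step 1: an auxiliary limit.* For $x>0$ let
$$G_t(x)=\inf\{u+v:\ u\ge x,\ \psi_t(u,v)>1\}.$$
This function is nondecreasing and 1-Lipschitz. By (16),
$$1+(1-\theta)x\le\liminf G_t(x)\le\limsup G_t(x)\le1+x.\tag{17}$$
We show that $G_t(x)$ converges for $x<\kappa$. Take $y=(1,\theta x)$. A near-minimizer $(u,v_1)$ of $G_t(x+\varepsilon)$, together with $v_2=\varepsilon/c$, is admissible for $J_t$ when $t$ is large, by (16). Hence $L\le\liminf G_t(x)\le1+x$.

Near-minimizers of $J_t$ therefore have $v_2\le(2+x)/c$ for large $t$. By (16) they have $u\ge x-\kappa(2+x)/c-o(1)$. It follows that
$$\limsup G_t(x)\le L+\kappa(2+x)/c\le\liminf G_t(x)+\kappa(2+x)/c.$$
Letting $c\to\infty$ gives $G_t(x)\to G(x)$.

*Step 2: proof of (15).* Let $\limsup\psi_t(u_0,v_0)>1$ and $\delta>0$. There are arbitrarily large $M$ with
$$G\{(1+\delta)u_0/M\}>G(u_0/M).\tag{18}$$
Otherwise $G$ would equal $G(0+)=1$ near zero, contrary to (17). Take such a large $M$, and put $K=u_0/(1-\theta)$, $c=(M-K)/v_0$ and $y=(M,1)$. By (10),
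$$\inf\{u+v_1:\ u\ge x,\ \psi_t(u,v_1)>M\}=MG_{Mt}(x/M).$$
For $x=u_0$, near-minimizers satisfy $u+v_1\le M+u_0+o(1)$ by (17), and $\theta u+v_1\ge M-o(1)$ by (16). Hence $v_1\ge M-K=cv_0$ for large $t$. Along a sequence of $t$ with $\psi_t(u_0,v_0)>1$, the point $(u,v_1,v_0)$ is admissible for $J_t$ and has cost $u+v_1$. Therefore
$$L\le MG(u_0/M)\le M+u_0.$$

Now let $(u,v_1,v_2)$ be a near-minimizer of $J_t$, for any large $t$. Then $u<(1+\delta)u_0$, since otherwise its cost would be at least $MG\{(1+\delta)u_0/M\}-o(1)$, contrary to (18). Also
$$v_2\le v_0(M+u_0+1)/(M-K)\le(1+\delta)v_0,$$
provided $M$ was chosen large enough. Since $\psi_t(u,v_2)>1$, (15) follows. ∎

*Proof of Theorem 1.* Statements 3 and 4 are equivalent by Lemma 3, and 1 implies 2.

Assume 3 and 4, and write $J(y)$ for the right side of (4). If $(u,v)$ is admissible for $J(y)$, then $(1+\varepsilon)(u,v)$ is admissible for $J_t(y)$ when $t$ is large. So $\limsup J_t\le J$. If near-minimizers of $J_t$ converge along a subsequence, then their limit, increased by $\varepsilon$ in every coordinate, is admissible for $J$. So $\liminf J_t\ge J$. Lemma 1 now gives (4).

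For $y'$ close to $y$, the point $(1+\varepsilon)(u,v)$ is also admissible for $J(y')$, and $J(y')\ge(1-\varepsilon)J(y)$. Hence $J$ is continuous, and statement 1 holds.

Finally assume 2, and suppose that $\psi_t$ does not converge. Apply Lemma 4 twice, first with $R$ and then with $W$ as the common scale. By (a) and its mirror image,
$$\liminf\psi_t(u,v)\ge\max(u,v).\tag{19}$$
We verify (15), which gives a contradiction. By (19) we may assume $v_0<1$. Let $W$ have independent components and let $\lambda_R=\lambda^c$ with $c$ large. Put $M=cu_0$ and $y=(1,M)$. Then
$$J_t=\inf\{\lambda^c(u_1,u_2)+v_1+v_2:\ \psi_t(u_1,v_1)>1,\ \psi_t(u_2,v_2)>M\}$$
converges to some $L$. Along a sequence with $\psi_t(u_0,v_0)>1$, take $(u_1,v_1)=(u_0,v_0)$ and $(u_2,v_2)=(M+\varepsilon,\varepsilon)$, which is admissible by (19). This shows that $L\le M+v_0$.

Every admissible point has $u_1+v_1\ge1$ and $u_2+v_2\ge M$, by (10). If $u_2<u_1$, then
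$$\lambda^c(u_1,u_2)=\max(u_1,cu_2)\ge(1-1/c)u_1+u_2,$$
and the cost is at least $M+1-1/c>M+v_0$. So near-minimizers have $u_2\ge u_1$ for large $t$. Their cost is then at least $cu_1$, and also at least $M+v_1$. Thus $u_1\le u_0+1/c$ and $v_1\le v_0+o(1)$. As $\psi_t(u_1,v_1)>1$, (15) follows. ∎

*Proof of Theorem 2.* We first show that $R$ is dominant if and only if $\phi_t(c)\to1$ for all $c\ge1$. Under (5), the limit $\phi_t(1)\to1$ gives $\psi_t\{(1+\varepsilon)^2,\varepsilon(1+\varepsilon)\}>1$ for large $t$, so $\phi_t(c)\to1$. Conversely, (a) with $\kappa=1$ gives, for large $t$, $\psi_t(1+\varepsilon,\varepsilon)>1\ge\psi_t(u,v)$ whenever $u+v\le1$. This implies (5).

Hence 2 implies 3, by Lemmas 3 and 4. If $R$ is dominant, then $\eta_X=1$ by (11). The probability in (2) lies between its value at $(\max_jy_j)(1,\dots,1)$ and $\exp(-t\max_jy_j)$, so $\lambda_X(y)=\max_jy_j$. If $(F_R,F_W)\in D(\psi)$, apply Theorem 1 with $\lambda_R(u)=\max_ju_j$. So 3 implies 1, and 1 implies 2. ∎

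*Proof of Corollary 1.* The infimum in (4) is attained on the closed orthant. If $\eta_X=1$, a minimizer for $y=(1,\dots,1)$ satisfies
$$1\le\psi(u_j,v_j)\le u_j+v_j\le\max_iu_i+\max_iv_i\le1.$$
So all $(u_j,v_j)$ equal one maximizer $(u,v)$ of $\psi$ on the segment $u+v=1$, and $u/\eta_R+v/\eta_W=1$. Conversely, such a maximizer gives $\eta_X=1$.

For the first group of types the maximizer is unique and interior. For the others $\psi$ is convex, so an interior maximizer exists only if both endpoints are maximizers. ∎

*Proof of Corollary 2.* In the first case $\psi$ vanishes on the axes, and we set $\psi_t=0$ there. In the second case, extend (3) to the axes using the finite values $A(0+)$ and $B(0+)$. For type I with $\gamma>0$ we have $k(t)\to\infty$, $A(t)\sim(1-w)k(t)/\gamma$ and $B(t)\sim wk(t)/\gamma$ (de Haan and Ferreira, 2006, Theorem B.2.2). For this type and for type II, (12) therefore extends to the axes, and $\psi_t\to\psi$ there too.

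Monotone functions that converge pointwise to a continuous limit converge locally uniformly. Since $(E^R,E^W)/t$ is exponentially tight, $E^X/t$ is exponentially equivalent to $\{\psi(E^R_j/t,E^W_j/t)\}_j$. The contraction principle completes the proof (Dembo and Zeitouni, 1998, Theorems 4.2.1 and 4.2.13). ∎

### 7.3 Proofs for Section 3

*Proof of Theorem 3.* Let $\mathcal C$ be the set of $c\ge1$ at which $\phi_t(c)$ converges, and let $\phi(c)$ be the limit. On $\mathcal C$ the function $\phi$ is concave and nondecreasing, with $\phi(1)=1$ and $1\le\phi(c)\le c$. By (11) we must identify $\phi$.

If $\phi(c)=\min(c,\kappa)$ on $\mathcal C$ for some $\kappa\in[1,\infty]$, then (8) holds with $\theta=1/\kappa$, and the hypothesis of part 2 fails. Otherwise there are $c_1<c_2$ in $\mathcal C$ with $\phi(c_1)<c_1$ and $\phi(c_1)<\phi(c_2)$. For $c\in\mathcal C$ put
$$a_c=\log\phi(c),\qquad b_c=\log\{c/\phi(c)\},$$
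and write $a_i,b_i$ for the values at $c_i$. Concavity gives $0<a_1<a_2$ and $0<b_1<b_2$.

Rescale the factors so that $A(1)=B(1)=0$, and let
$$\Phi_c(t)=\sup\{A(u)+B(v):\ u+cv\le t\}.$$
Fix $c,c'\in\mathcal C$ and $r>1$, and let $t$ be large. Every point with $u+cv\le\phi(c)t/\sqrt r$ has $H\{A(u)+B(v)\}\le t$. Some point with $u+c'v\le\sqrt r\,\phi(c')t$ has $H\{A(u)+B(v)\}>t$. Hence
$$\Phi_c\{\phi(c)t\}\le\Phi_{c'}\{r\phi(c')t\}\quad\text{for large }t.\tag{20}$$

*Step 1: $A$ and $B$ grow sublinearly.* We have $A(t)\le\Phi_{c_2}(t+c_2)$ and $B(t/c_1)\le\Phi_1(1+t/c_1)$. Choose $\vartheta<1$ larger than $\phi(c_1)/\phi(c_2)$ and $\phi(c_1)/c_1$. By (20), the function $\Delta(t)=\max\{A(t),B(t/c_1),0\}$ satisfies
$$\Delta(t)\le\Phi_{c_1}(\vartheta t)\le\sup_{u+v\le\vartheta t}\{\Delta(u)+\Delta(v)\},\qquad t\ge t_0.$$
Choose $\beta\in(0,1)$ with $2^{1-\beta}\vartheta^\beta\le1$. Since $\Delta=0$ on $(0,1]$, there is $C$ with $\Delta(t)\le Ct^\beta$ on $(0,t_0]$. The last display extends this bound inductively to every interval $(0,t_0\vartheta^{-n}]$.

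*Step 2: linearization.* By Step 1, the transforms
$$f(s)=\sup_{u>0}\{A(u)-ue^{-s}\},\qquad g(s)=\sup_{v>0}\{B(v)-ve^{-s}\}$$
are finite. As $A$ and $B$ are right-continuous and strictly increasing, the suprema are attained for large $s$, at points $U(s),V(s)\to\infty$. Since $f$ and $g$ are convex functions of $e^{-s}$, the functions $U$ and $V$ are nondecreasing, and $f$ and $g$ are absolutely continuous with derivatives
$$m(s)=e^{-s}U(s),\qquad n(s)=e^{-s}V(s).$$
In particular,
$$m(s+x)\ge e^{-x}m(s),\qquad n(s+x)\ge e^{-x}n(s),\qquad x\ge0.\tag{21}$$
For real $x$,
$$\sup_t\{\Phi_c(e^xt)-te^{-s}\}=f(s+x)+g(s+x-\log c),$$
and this supremum is attained at a point that tends to infinity with $s$. Apply (20) to the pairs $(1,c)$ and $(c,1)$. For each $c\in\mathcal C$ and $\varepsilon>0$ we obtain, for large $s$,
$$(f+g)(s-\varepsilon)\le f(s+a_c)+g(s-b_c)\le(f+g)(s+\varepsilon).\tag{22}$$

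*Step 3: compactness.* Fix $\varepsilon$ with $4\varepsilon<\min(b_1,a_2-a_1)$. The right inequality in (22) for $c_2$, and the left one for $c_1$, read
$$\int_{s+\varepsilon}^{s+a_2}m\le\int_{s-b_2}^{s+\varepsilon}n,\qquad\int_{s-b_1}^{s-\varepsilon}n\le\int_{s-\varepsilon}^{s+a_1}m.$$
With (21), these give, for some constant $C$ and large $s$,
$$m(s+a_2-2\varepsilon)\le Cn(s),\qquad n(s)\le Cm(s+a_1+2\varepsilon).$$
Put $S=m+n$ and $\delta=a_2-a_1-4\varepsilon>0$. Then $S(s+\delta)\le C^2S(s)$. Together with (21), this shows that $S(s+x)/S(s)$ is bounded away from zero and infinity, uniformly for bounded $x$ and large $s$.

By Helly's theorem, every sequence $s\to\infty$ has a subsequence along which
$$m(s+x)/S(s)\to\bar m(x),\qquad n(s+x)/S(s)\to\bar n(x)$$
for all $x\in\mathbb R$. The limits satisfy (21) and $\bar m(0)+\bar n(0)=1$. Their sum inherits the uniform bounds on ratios. Dividing (22) by $S(s)$ after subtracting $(f+g)(s)$, and then letting $\varepsilon\to0$, gives
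$$\int_0^{a_c}\bar m(x+y)\,dy=\int_{-b_c}^0\bar n(x+y)\,dy,\qquad x\in\mathbb R,\ c\in\mathcal C.\tag{23}$$

*Step 4: the formula.* For $c,c'\in\mathcal C$ define the kernel
$$K_{c,c'}=1_{[0,a_c]}*1_{[-b_{c'},0]}-1_{[0,a_{c'}]}*1_{[-b_c,0]}.$$
By (23) and commutativity of convolution,
$$\int K_{c,c'}(y)\,\bar m(x+y)\,dy=\int K_{c,c'}(y)\,\bar n(x+y)\,dy=0,\qquad x\in\mathbb R.\tag{24}$$
We have $K_{c_2,c_1}=K_+-K_-$, where
$$K_+=1_{[a_1,a_2]}*1_{[-b_1,0]},\qquad K_-=1_{[0,a_1]}*1_{[-b_2,-b_1]}.$$
Their supports are the adjacent intervals $[a_1-b_1,a_2]$ and $[-b_2,a_1-b_1]$. So there is exactly one real $z$ with $\int K_{c_2,c_1}(y)e^{zy}dy=0$. The function
$$Q(y)=\int_y^\infty K_{c_2,c_1}(x)e^{zx}\,dx$$
is then nonnegative, compactly supported and not identically zero.

Put $\tilde m(x)=e^{-zx}\bar m(x)$ and $\tilde n(x)=e^{-zx}\bar n(x)$. By (24), the function
$$x\mapsto\int Q(y)(\tilde m+\tilde n)(x+y)\,dy$$
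has zero derivative, so it is a positive constant. The bounds on ratios from Step 3 now show that $\tilde m+\tilde n$ is bounded away from zero and infinity on $\mathbb R$. By (21), this forces $z\ge-1$.

Choose $T\to\infty$ along which the averages of $\tilde m$ and $\tilde n$ over $[0,T]$ converge, and write the ratio of the limits as $(1-p):p$. Multiplying (23) by $e^{-zx}$ and averaging gives
$$(1-p)\int_0^{a_c}e^{zy}\,dy=p\int_{-b_c}^0e^{zy}\,dy,\qquad c\in\mathcal C.\tag{25}$$
The case $c=c_1$ shows that $0<p<1$, and that $p$ does not depend on the subsequences chosen. Equation (25) says that $\phi(c)^{-z}=1-p+pc^{-z}$, or $\phi(c)=c^p$ if $z=0$. This proves part 1. Any real pair $(z,p)$ satisfying (25) at $c_1$ and $c_2$ has $\int K_{c_2,c_1}(y)e^{zy}dy=0$, which proves the uniqueness in Remark 1.

*Step 5: uniqueness of the limit.* Now let $\mathcal C$ contain an interval or all large integers. We use the following fact. If a bounded function is annihilated by convolution with each member of a family of integrable kernels, then its Fourier transform is supported in the common zeros of their Fourier transforms (Rudin, 1991, Theorem 9.3).

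By (24), this applies to $\tilde m$ and $\tilde n$ with the reflections of the kernels $e^{zy}K_{c,c'}(y)$. Suppose that $\tau\ne0$ is a common zero, that is, $\int K_{c,c'}(y)e^{\zeta y}dy=0$ for all $c,c'\in\mathcal C$, where $\zeta=z+i\tau$. Then the vectors $(e^{\zeta a_c}-1,\,1-e^{-\zeta b_c})$, $c\in\mathcal C$, lie on one complex line. So there is $(\omega_1,\omega_2)\ne(0,0)$ with
$$\omega_1+\omega_2c^{-\zeta}=(\omega_1+\omega_2)\phi(c)^{-\zeta},\qquad c\in\mathcal C.\tag{26}$$
Extend $\phi$ to $(0,\infty)$ by the formula from Step 4. If $\mathcal C$ contains an interval, then (26) extends to all $c>0$ by analyticity. In either case it holds for all large integers.

Taking moduli gives
$$|\omega_1+\omega_2c^{-z}c^{-i\tau}|=|\omega_1+\omega_2|(1-p+pc^{-z}),$$
also when $z=0$. After squaring, $\operatorname{Re}(\bar\omega_1\omega_2c^{-i\tau})$ is a real linear combination of $c^z$, $1$ and $c^{-z}$. Being bounded, it must converge as $c\to\infty$. But every point of the unit circle is a limit point of $c^{-i\tau}$ along the integers, so $\omega_1\omega_2=0$.

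Then (26) gives $\phi(c)^\zeta=1$ for all large integers $c$, or $\{c/\phi(c)\}^\zeta=1$ for all large integers $c$. If $z\ne0$, this contradicts $1<\phi(c)<c$. If $z=0$, it says that $c^{ip\tau}$ or $c^{i(1-p)\tau}$ is eventually constant, which is false.

The Fourier transforms of $\tilde m$ and $\tilde n$ are therefore supported at the origin. So these bounded functions are almost everywhere equal to polynomials, and hence to constants. By (21) they are constant everywhere, and by (25) the constants are $1-p$ and $p$. All subsequential limits agree, so as $s\to\infty$,
$$m(s+x)/S(s)\to(1-p)e^{zx},\qquad n(s+x)/S(s)\to pe^{zx}.\tag{27}$$

*Step 6: the domain.* The function $U+V=e^sS(s)$ is nondecreasing and unbounded. By (27), its generalized inverse $s=s(t)$ satisfies $U(s)+V(s)\sim t$. For each $x$ we then have
$$U(s+x)\sim(1-p)e^{(1+z)x}t,\qquad V(s+x)\sim pe^{(1+z)x}t.$$
Note also that $A\{U(s)\}=f(s)+m(s)$.

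Let $z>-1$ and $\gamma=z/(1+z)$. By (27),
$$\frac{A\{U(s+x)\}-A\{U(s)\}}{S(s)}\to(1-p)\Big(\int_0^xe^{zy}\,dy+e^{zx}-1\Big)=(1-p)h_\gamma\{e^{(1+z)x}\}.$$
Since $A$ is monotone and the limit is continuous,
$$\frac{A(tu)-A(t)}{S(s)}\to(1-p)\Big\{h_\gamma\Big(\frac u{1-p}\Big)-h_\gamma\Big(\frac1{1-p}\Big)\Big\}=(1-p)^{1-\gamma}h_\gamma(u).$$
The same holds for $B$ with $p$ in place of $1-p$. This is condition I with the parameters (9).

Let $z=-1$. By (27) and Karamata's theorem, $\int_s^\infty m\sim m(s)$. Since $f(s)\uparrow A(\infty)$, it follows that $A(\infty)<\infty$ and $A_*\{U(s)\}=o\{S(s)\}$. On the other hand, for $r>1$ the definition of $f$ gives
$$A_*\{U(s)/r\}\ge A(\infty)-f(s)-m(s)/r\sim(1-1/r)(1-p)S(s).$$
The corresponding statements hold for $B$. Hence, for every $r>1$,
$$A_*\{r(1-p)t\}=o\{B_*(pt/r)\},\qquad B_*(rpt)=o[A_*\{(1-p)t/r\}].$$
This is condition III with $\rho=(1-p)/p$. ∎
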